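# A short proof of posterior contraction for graph Matérn priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanz-Alonso and Yang proved posterior contraction rates for semi-supervised regression and classification under a Gaussian prior built from a graph Laplacian. We derive their theorem from three elementary lemmas, each proved in full. The proof uses no convergence of eigenvalues or eigenvectors, no transport maps, no continuum Gaussian field, and no tests or entropy bounds. It also removes the logarithmic factor and the homogeneity assumption, and gives the minimax rate at every positive smoothness.

## 1. The theorem

### Setting

Let $\mathcal M\subset\mathbb R^d$ be a smooth, compact, connected submanifold without boundary, of dimension $m\ge2$, whose volume measure $\mu$ has mass one. Let $X_1,\dots,X_N$ be i.i.d. with law $\mu$. Write $X$ for the sequence and $\mathcal X$ for the unordered set. The first $n$ points carry labels $Y_i$, which are independent given $X$. The truth is $f_0=\Phi(w_0)$, in one of two models.

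* **Regression:** $\Phi$ is the identity and $Y_i\sim\mathcal N(f_0(X_i),\sigma^2)$, with $\sigma$ known.
* **Classification:** $Y_i\sim\mathrm{Bernoulli}(f_0(X_i))$, where $\Phi:\mathbb R\to(0,1)$ is differentiable and $|\Phi'|\le\kappa\,\Phi(1-\Phi)$ for a constant $\kappa$.

Put $\|u\|_n^2=\frac1n\sum_{i\le n}u(X_i)^2$, and define $\|\cdot\|_N$ and $\langle\cdot,\cdot\rangle_N$ likewise. The norm of $L^2(\mu)$ is $\|\cdot\|_2$. With $\nu_m$ the volume of the unit ball of $\mathbb R^m$, the graph Laplacian of connectivity $\zeta$ is

$$Lu(x)=\frac{2(m+2)}{N\nu_m\zeta^{m+2}}\sum_{j:\,|X_j-x|<\zeta}\big(u(x)-u(X_j)\big),\qquad x\in\mathcal X .$$

Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues, with eigenvectors $\psi_j$ orthonormal for $\langle\cdot,\cdot\rangle_N$. The prior $\Pi$ is the law of

$$w=\sum_{j\le k}(1+\lambda_j)^{-s/2}\xi_j\psi_j,\qquad \xi_j\ \text{i.i.d. }\mathcal N(0,1),$$

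and the regression function is modelled as $\Phi(w)$. As in [1], the prior is a function of $\mathcal X$. If $\lambda_k=\lambda_{k+1}$, it involves a choice of eigenvectors. The appendix shows that Theorem A below holds even if this choice depends on which points are labelled.

Let $A\ge0$ be the Laplace–Beltrami operator, and let $V_\Lambda$ be the span of its eigenfunctions with eigenvalue at most $\Lambda$. For $\beta>0$, the space $B^\beta_{\infty,\infty}$ of [1] is defined by

$$\sup_j2^{\beta j}\|\Psi(2^{-j}\sqrt A)w-w\|_\infty<\infty,$$

where $\Psi$ is a smooth cutoff supported in $[-1,1]$. Since $\Psi(2^{-j}\sqrt A)w\in V_{4^j}$, every $w_0\in B^\beta_{\infty,\infty}$ satisfies

$$\inf_{u\in V_\Lambda}\|w_0-u\|_2\lesssim\Lambda^{-\beta/2}\qquad(\Lambda\ge1).\tag{1}$$

Throughout, $n$ is large and $N,\zeta,k$ depend on $n$. Constants depend only on $\mathcal M,s,\beta,w_0,\sigma,\kappa$ and the constants in the hypotheses.

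### Statements

The following is the main theorem of [1], with its two cases written together.

**Theorem A (Sanz-Alonso and Yang).** *Let $\mathcal M$ be homogeneous, $w_0\in B^\beta_{\infty,\infty}$, $\gamma:=2s-3m+1>0$ and $\delta>0$. Put $\alpha=\max\{1,(6m+6)/\gamma\}$. Let $D=m+4+\delta$ for $m\le4$ and $D=2m$ for $m\ge5$. Let $p_2=3/4$ and $p_m=1/m$ for $m\ge3$. Suppose*

$$N\asymp n^{D\alpha}(\log n)^{\frac{Dp_m}2},\qquad \zeta\asymp N^{-\frac1D}(\log N)^{\frac{p_m}2},\qquad k\asymp N^{\frac m{D\gamma\alpha}}(\log N)^{-\frac{mp_m}{2\gamma\alpha}} .$$

*Then, with $\beta_*=\min\{\beta,s-m/2\}$, for every $M_n\to\infty$,*

$$\mathbb E\,\Pi\Big(\|\Phi(w)-f_0\|_n\ge M_n\,n^{-\frac{\beta_*}{2s}}(\log n)^{\frac{\beta_*}{4s-2m}}\ \Big|\ X,Y\Big)\to0 .$$

We prove a stronger statement.

**Theorem B.** *Let $s>m/2$, let $w_0\in L^2(\mu)$ satisfy (1), and suppose*

$$\zeta\lesssim 1/n,\qquad N\zeta^{m+4}\gtrsim1,\qquad n^{m/(2s)}\lesssim k\lesssim\zeta^{-m}.\tag{2}$$

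*Then, with $\beta_*=\min\{\beta,s-m/2\}$, for every $M>0$,*

$$\mathbb E\,\Pi\Big(\|\Phi(w)-f_0\|_n\ge M n^{-\frac{\beta_*}{2s}}\ \Big|\ X,Y\Big)\le \frac C{M^2}+C\zeta^{-m}e^{-cN\zeta^m}.$$

The last term tends to zero, because $N\zeta^m\gtrsim\zeta^{-4}$.

**Theorem B implies Theorem A.** The scalings in Theorem A give $\zeta\asymp n^{-\alpha}$, $k\asymp n^{m/\gamma}$ and $N\zeta^D\gtrsim1$. The four inequalities in (2) follow, in order, from $\alpha\ge1$, $D>m+4$, $\gamma<2s$ and $\alpha\gamma\ge1$. Finally, $\gamma>0$ implies $s>m/2$. ∎

## 2. Previous work and what is new

The only proof of Theorem A that I know is the original one [1]. It transports the graph prior to $\mathcal M$ and proves that it converges in $L^\infty$ to a continuum Matérn field. This requires $\infty$-transport estimates, rates for eigenvalues and eigenvectors, regularity theory for graph Laplacians, and sup-norm bounds on eigenfunctions. The proof then uses entropy bounds for Sobolev balls on homogeneous manifolds, a Gaussian small-ball theorem, and the general contraction theory of [2, 3].

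Several papers analyse related procedures directly on the graph, and we follow their point of view.

* Kirichenko and van Zanten [4] prove contraction for Laplacian priors. They assume both eigenvalue growth and smoothness of the truth with respect to the graph.
* Green, Balakrishnan and Tibshirani [5] obtain minimax rates for least squares on Laplacian eigenvectors without eigenvector convergence. On manifolds they treat smoothness $1$, $2$ and $3$.
* Rosa and Rousseau [6] obtain near-minimax contraction in regression at every Hölder smoothness, even for $N=n$; see also [7]. Their priors have i.i.d. coefficients in the eigenbasis of the normalized Laplacian. Their proof uses an approximation scheme based on the graph heat semigroup, together with the general testing theory.

None of these results contains Theorem A.

**What is new** is the proof below. It has four steps.

1. A direct calculation bounds the posterior risk by one explicit Gaussian integral, in both models (Lemma 1).
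2. Comparison with a grid bounds the graph eigenvalues from below (Lemma 2).
3. An absorption argument shows that $w_0$ has little mass at high graph frequencies, using only one application of $L$ at any smoothness (Lemma 3).
4. Jensen's inequality replaces the labelled points by the whole cloud, where the Gaussian integral is diagonal. This is why no sup-norm control of eigenvectors is needed.

Theorem B is a by-product. It has no logarithm and no homogeneity assumption, and $N\asymp n^{m+4}$ points suffice. With $s=\beta+m/2$ it gives the rate $n^{-\beta/(2\beta+m)}$ for all $\beta>0$, whereas [1] requires $\beta>m-\frac12$. I do not claim that this size of $N$ is optimal.

Beyond linear algebra and elementary inequalities, we use only three textbook facts.

* **Chernoff's bound.** A binomial variable with mean $t$ lies in $[t/2,2t]$ with probability at least $1-2e^{-t/8}$.
* **Normal coordinates.** Uniformly in $x\in\mathcal M$, the points of $\mathcal M$ near $x$ are parametrized by $y=\exp_xv$, with $|y-x|=|v|+O(|v|^3)$ and $d\mu(y)=(1+O(|v|^2))\,dv$.
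* **Sobolev embedding** [8, Chs. 4–5]. For real $r>3+m/2$ and smooth $u$, we have $\|u\|_{C^3}\le C_r\|(1+A)^{r/2}u\|_2$.

## 3. The posterior risk is bounded by a Gaussian integral

In this section $X$ is fixed, functions are identified with their values at $X_1,\dots,X_n$, and $|\cdot|$ is the Euclidean norm. For $w\in\mathbb R^n$, let $p_w$ be the density of $Y$ when its mean is $\Phi(w)$. In both models there are constants $a,b>0$ such that

$$\int\frac{p_w^2}{p_v}\le e^{\frac a2|w-v|^2},\qquad \int\sqrt{p_wp_v}\le e^{-b|\Phi(w)-\Phi(v)|^2}.\tag{3}$$

The integrals factorize, so it suffices to check this for $n=1$. In regression both are equalities, with $a=2/\sigma^2$ and $b=1/(8\sigma^2)$.

In classification, $p_w(y)=e^{y\theta-g(\theta)}$. Here $g(\theta)=\log(1+e^\theta)$ has $g''\le\frac14$, and $\theta=\log\frac{\Phi(w)}{1-\Phi(w)}$ is $\kappa$-Lipschitz in $w$. If $v$ corresponds to $\theta-\eta$, the first integral is $e^{g(\theta+\eta)-2g(\theta)+g(\theta-\eta)}\le e^{\eta^2/4}$, so $a=\kappa^2/2$ works. For $p,q\in(0,1)$, Cauchy–Schwarz gives

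$$\big(\sqrt p\sqrt q+\sqrt{1-q}\sqrt{1-p}\big)^2\le(p+1-q)(q+1-p)=1-(p-q)^2,$$

so $b=\frac12$ works.

Let $\Pi=\mathcal N(0,K)$ on $\mathbb R^n$, with $K$ possibly singular, and put

$$G(w)=\int e^{-\frac a2|v-w|^2}\,d\Pi(v).$$

Diagonalizing $K$ and completing the square gives

$$-2\log G(w)=\log\det(I+aK)+a\,w^{\mathsf T}(I+aK)^{-1}w.\tag{4}$$

**Lemma 1.** *If $Y\sim p_{w_0}$, then*

$$b\;\mathbb E\int|\Phi(w)-\Phi(w_0)|^2\,d\Pi(w\mid Y)\le-2\log G(w_0).$$

*Proof.* Write $p_0=p_{w_0}$ and $\bar p=\int p_v\,d\Pi(v)$. Fix $w$ and put $h(v)=e^{-\frac a2|v-w|^2}$. By Cauchy–Schwarz,

$$G(w)^2\le\bar p(y)\int \frac{h(v)^2}{p_v(y)}\,d\Pi(v).$$

Multiply by $p_w(y)^2/\bar p(y)$ and integrate in $y$. By (3), the right side becomes at most $\int h\,d\Pi=G(w)$. Hence

$$\int \frac{p_w^2}{\bar p}\le\frac1{G(w)}.\tag{5}$$

Next we integrate $1/G$ against $\Pi$. By (4), an eigenvalue $t$ of $K$ contributes the factor $(1+at)^{1/2}\,\mathbb E\exp\frac{at\xi^2}{2(1+at)}=1+at$, where $\xi\sim\mathcal N(0,1)$. Thus

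$$\int\frac{d\Pi(w)}{G(w)}=\det(I+aK)\le G(w_0)^{-2}.\tag{6}$$

Now draw $W$ from the posterior. The pair $(Y,W)$ has density $p_0(y)p_w(y)/\bar p(y)$ with respect to $dy\,d\Pi(w)$. Put $B(w)=\int\sqrt{p_0p_w}$ and

$$U_1=\frac{\bar p(Y)}{B(W)\sqrt{p_0(Y)p_W(Y)}},\qquad U_2=\frac{p_0(Y)}{\bar p(Y)},\qquad U_3=\frac{p_W(Y)}{p_0(Y)} .$$

By the definition of $B$, and by (5) and (6),

$$\mathbb EU_1=1,\qquad \mathbb EU_2=\int\frac{p_0^2}{\bar p}\le G(w_0)^{-1},\qquad \mathbb EU_3=\iint\frac{p_w^2}{\bar p}\,dy\,d\Pi(w)\le G(w_0)^{-2}.$$

Since $1/B(W)=U_1U_2U_3^{1/2}$, Jensen's inequality $\mathbb E\log U_i\le\log\mathbb EU_i$ gives $\mathbb E\log(1/B(W))\le-2\log G(w_0)$. By (3), $\log(1/B(W))\ge b|\Phi(W)-\Phi(w_0)|^2$. ∎

The identity $\mathbb EU_1=1$ is the device used for tempered posteriors by Walker and Hjort [9] and Zhang [10]. Here (5) and (6) make it work for the ordinary posterior. Expressions of the form (4) appear as bounds on prediction regret in [11].

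## 4. A lower bound on the eigenvalues

Bounds of the following form are known [5], and comparison with a grid is a standard tool for geometric graphs; see, for example, [12].

**Lemma 2.** *There is an event $\mathcal E$, determined by $\mathcal X$, with $\mathbb P(\mathcal E^c)\le C\zeta^{-m}e^{-cN\zeta^m}$, on which*

$$1+\lambda_j\gtrsim\min\{j^{2/m},\zeta^{-2}\}\qquad(1\le j\le N).$$

*Proof.* Fix $J$ smooth embeddings $[0,1]^m\to\mathcal M$, called charts, such that the images of $[0,1)^m$ cover $\mathcal M$. Divide $[0,1)^m$ into $q^m$ equal half-open cubes, and call their images *cells*. Choose $q\asymp1/\zeta$, $q\ge2$, so large that two adjacent cells of one chart have a union of diameter less than $\zeta$.

Each cell $Q$ has $\mu(Q)\asymp\zeta^m$. Let $\mathcal E$ be the event that each $Q$ contains between $\frac12N\mu(Q)$ and $2N\mu(Q)$ sample points. Chernoff's bound and a union bound give the stated probability.

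Work on $\mathcal E$. Fix a chart and index its cells by the grid $\{1,\dots,q\}^m$. For $u:\mathcal X\to\mathbb R$, let $\bar u_z$ and $v_z$ be the mean and variance of $u$ over the sample points in cell $z$. Recall that

$$\langle u,Lu\rangle_N=\frac{m+2}{\nu_mN^2\zeta^{m+2}}\sum_{i,j:\,|X_i-X_j|<\zeta}\big(u(X_i)-u(X_j)\big)^2 .$$

For adjacent cells $z\sim z'$, all $\asymp N^2\zeta^{2m}$ pairs with one point in each cell occur in this sum. The average of their terms is $(\bar u_z-\bar u_{z'})^2+v_z+v_{z'}$. Therefore

$$\zeta^{m-2}\Big(\sum_{z\sim z'}(\bar u_z-\bar u_{z'})^2+\sum_zv_z\Big)\lesssim\langle u,Lu\rangle_N.\tag{7}$$

The Laplacian of the grid has eigenvectors $z\mapsto\prod_i\cos(\pi l_i(z_i-\frac12)/q)$, for $l\in\{0,\dots,q-1\}^m$. Their eigenvalues are $\sum_i4\sin^2\frac{\pi l_i}{2q}\ge|l|^2/q^2$. Let $R\ge1$ be an integer, and suppose $\bar u$ is orthogonal to the at most $R^m$ eigenvectors with $\max_il_i<R$. Then

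$$\sum_z\bar u_z^2\le(q/R)^2\sum_{z\sim z'}(\bar u_z-\bar u_{z'})^2 .$$

By (7), the contribution of this chart's sample points to $\|u\|_N^2$ is

$$\lesssim\zeta^m\sum_z(\bar u_z^2+v_z)\lesssim(R^{-2}+\zeta^2)\langle u,Lu\rangle_N .$$

Summing over the charts, $\|u\|_N^2\lesssim(R^{-2}+\zeta^2)\langle u,Lu\rangle_N$ on a subspace of codimension at most $JR^m$. By the min–max principle, $\lambda_j\gtrsim\min\{R^2,\zeta^{-2}\}$ whenever $j>JR^m$. For $j>J$, take the largest such $R$, which is $\asymp j^{1/m}$. For $j\le J$ the claim is trivial. ∎

## 5. The truth has little mass at high graph frequencies

From now on, assume the hypotheses of Theorem B. Condition (1) persists when $\beta$ is decreased, so we may assume $\beta=\beta_*\le s-m/2$.

Let $P_\Lambda$ be the orthogonal projection onto $\operatorname{span}\{\psi_j:\lambda_j>2\Lambda\}$. Functions on $\mathcal M$ are restricted to $\mathcal X$ before $L$ or $P_\Lambda$ is applied. For a random vector $Z$, write $\|Z\|_*=(\mathbb E\|Z\|_N^2)^{1/2}$. A deterministic function $u$ has $\|u\|_*=\|u\|_2$.

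**Lemma 3.** *For $1\le\Lambda\le n^{1/s}$, we have $\|P_\Lambda w_0\|_*\lesssim\Lambda^{-\beta/2}$.*

*Proof.* **Step 1.** We first prove the classical consistency estimate (cf. [13]): for smooth deterministic $u$,

$$\|Lu-Au\|_*\lesssim\zeta\|u\|_{C^3}.\tag{8}$$

Normalize $\|u\|_{C^3}=1$. In normal coordinates at $x$, the set $\{|y-x|<\zeta\}$ differs from $\{|v|<\zeta\}$ by volume $O(\zeta^{m+2})$. On both sets, $u(x)-u(y)=O(\zeta)$ and the volume density is $1+O(\zeta^2)$. Taylor's formula and the symmetry of the ball give

$$\begin{aligned}\int_{|y-x|<\zeta}\big(u(x)-u(y)\big)\,d\mu(y)&=-\int_{|v|<\zeta}\Big(\nabla u(x)\cdot v+\tfrac12\nabla^2u(x)(v,v)\Big)dv+O(\zeta^{m+3})\\&=\frac{\nu_m\zeta^{m+2}}{2(m+2)}\,Au(x)+O(\zeta^{m+3}).\end{aligned}$$

So, given $X_i=x$, the variable $Lu(X_i)$ has mean $Au(x)+O(\zeta+1/N)$. It is a sum of $N-1$ independent terms. Each is $O(N^{-1}\zeta^{-m-1})$ and is nonzero with probability $O(\zeta^m)$, so the variance is $O(N^{-1}\zeta^{-m-2})$. Since $N\zeta^{m+4}\gtrsim1$, the squared bias and the variance are both $O(\zeta^2)$. This proves (8).

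**Step 2.** We use an absorption argument in the spirit of Davis and Kahan [14]. Put

$$\rho=\sup\{\|P_\Lambda u\|_*:\ u\in V_\Lambda,\ \|u\|_2\le1\}\le1 .$$

Take $r=2s+2-\beta$. Since $s>m/2\ge1$, we have $r\ge s+2+m/2>3+m/2$. For $u$ as in the supremum, Sobolev embedding gives $\|u\|_{C^3}\lesssim\Lambda^{r/2}$. Also $Au\in V_\Lambda$ and $\|Au\|_2\le\Lambda$. Since $L$ commutes with $P_\Lambda$ and is at least $2\Lambda$ on its range, (8) yields

$$2\Lambda\|P_\Lambda u\|_*\le\|P_\Lambda Lu\|_*\le\|P_\Lambda Au\|_*+\|Lu-Au\|_*\le\Lambda\rho+C\zeta\Lambda^{r/2}.$$

Take the supremum over $u$ and subtract $\Lambda\rho$. As $\zeta\lesssim1/n\le\Lambda^{-s}$, we obtain

$$\rho\lesssim\zeta\Lambda^{r/2-1}\lesssim\Lambda^{-\beta/2}.$$

Finally, let $u$ be the $L^2(\mu)$-projection of $w_0$ onto $V_\Lambda$. By (1),

$$\|P_\Lambda w_0\|_*\le\rho\|w_0\|_2+\|w_0-u\|_2\lesssim\Lambda^{-\beta/2}.\qquad∎$$

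## 6. Proof of Theorem B

Let $\mathcal R=\int\|\Phi(w)-f_0\|_n^2\,d\Pi(w\mid X,Y)$. By Markov's inequality and the bound on $\mathbb P(\mathcal E^c)$, it suffices to prove

$$n\,\mathbb E[\mathcal R\,\mathbf 1_{\mathcal E}]\lesssim n^{1-\beta/s}.\tag{9}$$

**Averaging over the labelled set.** For weights $\omega\in[0,1]^{\mathcal X}$, define

$$F(\omega)=-2\log\int\exp\Big(-\frac a2\sum_{x\in\mathcal X}\omega_x\big(v(x)-w_0(x)\big)^2\Big)\,d\Pi(v).$$

By Hölder's inequality, $F$ is concave. Let $S=\{X_1,\dots,X_n\}$. Lemma 1, applied to the marginal of $\Pi$ on $S$, says that $bn\,\mathbb E[\mathcal R\mid X]\le F(\mathbf 1_S)$.

Given $\mathcal X$, the function $F$ is fixed and $S$ is a uniformly random $n$-element subset. Each coordinate of $\mathbf 1_S$ therefore has mean $n/N$, and Jensen's inequality gives

$$bn\,\mathbb E[\mathcal R\mid\mathcal X]\le F\big(\tfrac nN,\dots,\tfrac nN\big)=-2\log\int e^{-\frac{an}2\|v-w_0\|_N^2}\,d\Pi(v).$$

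This integral is diagonal in the basis $(\psi_j)$. Put $c_j=\langle w_0,\psi_j\rangle_N$. Let $\tau_j=(1+\lambda_j)^{-s}$ for $j\le k$, and $\tau_j=0$ for $j>k$. Formula (4), with $an$ in place of $a$, gives

$$bn\,\mathbb E[\mathcal R\mid\mathcal X]\le\sum_{j\le k}\log(1+an\tau_j)+\sum_{j\le N}\frac{an}{1+an\tau_j}\,c_j^2.\tag{10}$$

We bound both sums on $\mathcal E$.

**The first sum.** Since $k\lesssim\zeta^{-m}$, Lemma 2 gives $\tau_j\lesssim j^{-2s/m}$ for $j\le k$. The sum is therefore at most

$$\int_0^\infty\log(1+Cnt^{-2s/m})\,dt=C'n^{m/(2s)}\le C'n^{1-\beta/s}.$$

The integral converges because $2s>m$.

**The second sum.** For $j>k$, Lemma 2 and (2) give $(1+\lambda_j)^s\ge(1+\lambda_k)^s\gtrsim k^{2s/m}\gtrsim n$. So for every $j$, whether or not $j\le k$,

$$\frac{an}{1+an\tau_j}\lesssim\min\{n,(1+\lambda_j)^s\}\lesssim1+\int_1^n\mathbf 1\{\lambda_j>2t^{1/s}\}\,dt .$$

Multiply by $c_j^2$, sum over $j$, and take the expectation over $\mathcal E$. By Lemma 3, the result is

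$$\lesssim\|w_0\|_2^2+\int_1^n\|P_{t^{1/s}}w_0\|_*^2\,dt\lesssim1+\int_1^nt^{-\beta/s}\,dt\lesssim n^{1-\beta/s},$$

since $\beta<s$. This proves (9), and with it Theorems B and A. ∎

## Appendix: ties broken using the order of the sample

This appendix is needed only if the eigenbasis is allowed to be an arbitrary measurable function of the sequence $X$, rather than of the set $\mathcal X$. We show that Theorem B still holds provided $k=o(1/\zeta)$. This covers Theorem A, where $\alpha\gamma\ge6m+6$ gives $k\lesssim\zeta^{-1/6}$.

Let $k_-$ and $k_+$ count the eigenvalues that are $<\lambda_k$ and $\le\lambda_k$, respectively. The priors truncated at $k_\pm$ depend only on $\mathcal X$, and their covariances on $S$ satisfy $K_-\preceq K\preceq K_+$. Both terms in (4) are nonnegative; the first increases with $K$ and the second decreases. Hence

$$F(\mathbf 1_S)\le F_-(\mathbf 1_S)+F_+(\mathbf 1_S),$$

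where $F_\pm$ correspond to the two truncations. Both omit only eigenvalues $\ge\lambda_k$, so Section 6 applies to both once $k_+\lesssim\zeta^{-m}$ on $\mathcal E$. By Lemma 2 with $j=k_+$, it suffices to show that $\lambda_k=o(\zeta^{-2})$ on $\mathcal E$.

Choose $k$ points $x_l\in\mathcal M$ at mutual distances at least $3t$, with $t\asymp k^{-1/m}$. Then $\zeta=o(t)$. The functions $u_l=(t-|\cdot-x_l|)_+$ are $1$-Lipschitz, and their supports are disjoint and joined by no edge.

A ball of radius $\zeta$ meets $O(1)$ cells, so on $\mathcal E$ every vertex has $O(N\zeta^m)$ neighbours. Hence $\langle u_l,Lu_l\rangle_N\lesssim1$. Also, $u_l\ge t/4$ on every cell that meets the ball of radius $t/2$ about $x_l$. These cells cover a set of measure $\gtrsim t^m$ with multiplicity at most $J$, so $\|u_l\|_N^2\gtrsim t^{m+2}$. The min–max principle on the span of the $u_l$ gives $\lambda_k\lesssim t^{-m-2}\lesssim k^2=o(\zeta^{-2})$. ∎

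## References

1. D. Sanz-Alonso and R. Yang. Unlabeled data help in graph-based semi-supervised learning: a Bayesian nonparametrics perspective. *J. Mach. Learn. Res.* 23(97):1–28, 2022. Theorem 2.1 of arXiv:2008.11809.
2. S. Ghosal and A. van der Vaart. Convergence rates of posterior distributions for noniid observations. *Ann. Statist.* 35, 2007.
3. A. van der Vaart and H. van Zanten. Rates of contraction of posterior distributions based on Gaussian process priors. *Ann. Statist.* 36, 2008.
4. A. Kirichenko and H. van Zanten. Estimating a smooth function on a large graph by Bayesian Laplacian regularisation. *Electron. J. Stat.* 11, 2017.
5. A. Green, S. Balakrishnan and R. J. Tibshirani. Minimax optimal regression over Sobolev spaces via Laplacian eigenmaps on neighborhood graphs. arXiv:2111.07394.
6. P. Rosa and J. Rousseau. Nonparametric regression on random geometric graphs sampled from submanifolds. arXiv:2405.20909.
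7. P. Rosa. $L^2$-posterior contraction rates for Gaussian process and random series priors in Bayesian nonparametric regression models. arXiv:2512.20503.
8. M. E. Taylor. *Partial Differential Equations I: Basic Theory*, 2nd ed. Springer, 2011.
9. S. Walker and N. L. Hjort. On Bayesian consistency. *J. R. Stat. Soc. B* 63, 2001.
10. T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34, 2006.
11. M. Seeger, S. Kakade and D. Foster. Information consistency of nonparametric Gaussian process methods. *IEEE Trans. Inform. Theory* 54, 2008.
12. U. von Luxburg, A. Radl and M. Hein. Hitting and commute times in large random neighborhood graphs. *J. Mach. Learn. Res.* 15, 2014.
13. M. Hein, J.-Y. Audibert and U. von Luxburg. Graph Laplacians and their convergence on random neighborhood graphs. *J. Mach. Learn. Res.* 8, 2007.
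14. C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7, 1970.
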